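\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\oY}{\overline Y}
\newcommand{\oX}{\overline X}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title[Exceptional bundles on Godeaux surfaces]{Counting exceptional vector bundles and degenerations of Godeaux surfaces}
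\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional vector bundles of rank 2 on a Godeaux surface are of two kinds. Kazanova described the stable bundles of the first kind, and asked whether stable bundles of the second kind exist when the torsion group has order $t=4$ or $5$. We prove that a general such surface carries exactly $8-t$ of them for each admissible determinant. None comes from a stable Wahl degeneration, so Hacking's correspondence is not surjective. On every Godeaux surface with ample canonical class we classify the stable bundles with these Chern classes and show that their virtual number is $8-t$. We also show that for $t=4$ the moduli space has exactly two $\frac14(1,1)$ boundary components.
\end{abstract}

\maketitle

\section{Introduction}

A Godeaux surface is a minimal complex surface $Y$ of general type with $K_Y^2=1$ and $p_g=0$. The group $\Tors Y\simeq H_1(Y,\Z)$ is cyclic of order $t\leqslant5$. For each of $t=3,4,5$, Reid \cite{Reid} showed that the moduli space is irreducible of dimension 8.

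A vector bundle $E$ is exceptional if $\Hom(E,E)=\C$ and $\Ext^i(E,E)=0$ for $i>0$. Suppose that $Y$ has a $\Q$-Gorenstein degeneration $Y\leadsto X$, where $K_X$ is ample, $X$ has a single singular point of Wahl type $\frac1{n^2}(1,na-1)$, and $H_1(Y,\Z)\simeq H_1(X,\Z)$. Hacking \cite{Ha} associates to it a $K_Y$-stable exceptional bundle of rank $n$. This gives a correspondence
\begin{equation}\label{corr}
\{\text{Wahl degenerations}\}\longrightarrow\{\text{stable exceptional bundles}\}/\sim.
\end{equation}
Here two bundles of the same rank are equivalent if their first Chern classes agree up to twisting, dualizing and monodromy. For $\Pro^2$ the analogous correspondence is bijective \cite{Ha}.

Write $K=K_Y$, and $\equiv$ for numerical equivalence. The determinant $\Lambda$ of an exceptional bundle of rank 2 satisfies $4c_2-\Lambda^2=3$. Since $\Pic Y/\Tors Y=\Z K\oplus(-E_8)$, we have $\Lambda\equiv aK+v$ with $a$ odd, $v\in K^\perp$ and $v^2$ divisible by 4.

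\begin{defin}
Such a class $\Lambda$, and any rank 2 bundle with determinant $\Lambda$, is of the {\it first kind} if $v\in2K^\perp$, and of the {\it second kind} otherwise.
\end{defin}

Modulo 2 there is one numerical class of the first kind. There are 135 of the second kind, each represented by some $v$ with $v^2=-4$.

Kazanova \cite{Ka} studied (\ref{corr}) in rank 2. She proved that the KSBA compactification has no boundary component of surfaces with a single $\frac14(1,1)$ point for $t=5$, and at least one for each $t\leqslant4$. She described the stable exceptional bundles of the first kind, and showed that for $t=4$ they lie in the image of (\ref{corr}). Bundles of the first kind had been used earlier on the Barlow surface by Kotschick \cite{Ko} and by Okonek and Van de Ven \cite{OV}. Further degenerations were found in \cite{CU} and \cite{DRU}. The main problem left open in \cite{Ka} is whether stable exceptional bundles of the second kind exist for $t=4,5$.

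\subsection{Results}

We begin by completing the list of degenerations for $t=4$.

\begin{thm}\label{intro-d}
The KSBA compactification of the moduli space of Godeaux surfaces with $t=4$ has exactly two $\frac14(1,1)$ boundary components. The minimal resolutions of the surfaces they parametrize are elliptic, with multiple fibers of multiplicities $(4,4)$ for one component and $(2,4)$ for the other.
\end{thm}

The first component is the one found in \cite{Ka} and studied in \cite{CU}.

Next we treat the second kind on an arbitrary Godeaux surface. Let $M(\Lambda)$ be the moduli scheme of $K$-stable rank 2 bundles with determinant $\Lambda$ and $4c_2-\Lambda^2=3$. It has virtual dimension 0, and its reduced isolated points are the stable exceptional bundles.

\begin{thm}\label{intro-v}
Let $Y$ be a Godeaux surface with $K$ ample, and let $\Lambda$ be of the second kind. Up to a twist, every bundle in $M(\Lambda)$ is an extension of line bundles or is obtained by the Serre construction from a double point of a morphism $Y\to\Pro^4$. The scheme $M(\Lambda)$ is projective, and
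$$\deg[M(\Lambda)]^{\vir}=8-t.$$
In particular $M(\Lambda)$ is nonempty, and it has length $8-t$ whenever it is finite.
\end{thm}

The precise classification is Theorem \ref{class}. The degree is computed from Mochizuki's wall-crossing formula \cite{Mo}. A virtual count does not produce a single exceptional bundle, and our main result is that the count is enumerative.

\begin{thm}\label{intro-e}
{\rm(a)} Let $Y$ be a general Godeaux surface with $t=4$ or $5$. For every $\Lambda$ of the second kind, all bundles in $M(\Lambda)$ are exceptional, and there are exactly $8-t$ of them.

{\rm(b)} Let $Y$ be a general deformation of the Craighero--Gattazzo surface, so that $t=1$. For some $\Lambda$ of the second kind, $M(\Lambda)$ consists of exactly $7$ exceptional bundles.
\end{thm}

For $t=2,3$, and for the remaining cases with $t=1$, we prove only Theorem \ref{intro-v}. Part (a) determines the image of (\ref{corr}) in the two cases left open in \cite{Ka}.

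\begin{thm}\label{intro-c}
Up to twisting by line bundles, a general Godeaux surface with $t=5$ has exactly $405$ stable exceptional bundles of rank 2, and a general one with $t=4$ has exactly $540$ of the second kind. None of them is equivalent to a bundle in the image of {\rm(\ref{corr})}.
\end{thm}

Section 2 proves Theorem \ref{intro-d}, and Section 3 proves Theorem \ref{intro-v}. Section 4 shows that the bundles are exceptional on a general surface. Section 5 returns to the correspondence and gives an explicit example.

\section{Wahl Degenerations}

We recall the models of \cite{Reid}. For $t=4,5$ and $K$ ample we have $Y=\oY/\langle\sigma\rangle$, where $\sigma$ acts freely with order $t$ and $K_{\oY}=\OO(1)$. It multiplies a coordinate with subscript $i$ by $\zeta^i$, where $\zeta=e^{2\pi \sqrt{-1}/t}$. We call $i\in\Z/t\Z$ the {\it weight}.

For $t=5$, $\oY$ is a quintic of weight 0 in $x_1,\dots,x_4$. For $t=4$, it is a complete intersection $\{q_0=q_2=0\}\subset\Pro(1,1,1,2,2)$ with coordinates $x_1,x_2,x_3,y_1,y_3$, where
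\begin{equation}\label{reid}
\begin{aligned}
q_0&\in\langle x_1^4,\ x_2^4,\ x_3^4,\ x_1^2x_3^2,\ x_1x_2^2x_3,\ x_1x_2y_1,\ x_2x_3y_3,\ y_1y_3\rangle,\\
q_2&\in\langle x_1^2x_2^2,\ x_2^2x_3^2,\ x_1^3x_3,\ x_1x_3^3,\ x_1x_2y_3,\ x_2x_3y_1,\ y_1^2,\ y_3^2\rangle.
\end{aligned}
\end{equation}
In this case the fixed locus of $\sigma^2$ in the ambient space consists of the line $\{x_1=x_2=x_3=0\}$, the point $(0:1:0:0:0)$, and the line $\ell=\{x_2=y_1=y_3=0\}$.

For the rest of this section $t=4$, and $Y\leadsto X$ is a $\Q$-Gorenstein degeneration such that $K_X$ is ample and $X$ has one singular point $P$, of type $\frac14(1,1)$. The fundamental group of the Milnor fiber is $\Z/2\Z$, and equals the local fundamental group of the total space at $P$. So $\oY\to Y$ extends to a cover of the total space, \'etale away from $P$.

Let $\oX\to X$ be the special fiber of this cover. Either it is \'etale, or $\oX$ has two nodes over $P$. In the second case $\sigma$ exchanges the nodes, and $\sigma^2$ acts as $-1$ on their Zariski tangent spaces.

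We have $H^1(\oX,mK_{\oX})=0$ for all $m$. This follows from Kawamata--Viehweg vanishing, Serre duality, and the constancy of $h^1(\OO)$ in families with rational singularities. So $H^0(mK_{\oX})\simeq H^0(mK_{\oY})$ as representations of $\Z/4\Z$. For $m=1$ the weights are $1,2,3$, and for $m\geqslant2$ we get a multiple of the regular representation.

\begin{prop}\label{ram}
The surfaces $X$ for which $\oX\to X$ is ramified form a nonempty irreducible family. Their minimal resolutions have multiple fibers of multiplicities $(2,4)$.
\end{prop}

\begin{proof}
At a node $\sigma^2$ acts by $-1$ on the fiber of $\omega_{\oX}$. After a twist by a faithful character, $\omega_{\oX}$ therefore descends to a line bundle on $X$. Hence $K_X\cdot C$ is a positive integer for every curve $C\subset X$.

Let $x_1,x_2,x_3$ be an eigenbasis of $H^0(K_{\oX})$. These sections define three distinct curves of degree 1 on $X$, which must be reduced and irreducible. So any two of the $x_i$ cut out an invariant scheme of length 4 on $\oX$.

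We claim that the $x_i$ have no common zero. If they all vanished on a free orbit, then $x_2/x_3$ would be a unit on the connected reduced curve $\{x_1=0\}$. It would be constant, although its weight is nonzero. At a node, the local equations of $x_1$ and $x_3$ are even functions. If both vanished there, they would lie in the square of the maximal ideal, and would meet with multiplicity at least 8. This proves the claim.

The canonical ring $R$ of $\oX$ is Gorenstein. So $R/(x_1,x_2,x_3)$ is an Artinian Gorenstein ring, with dimensions $1,2,1$ in degrees $0,2,4$. Such a ring is a complete intersection, and thus $\oX$ is a $(4,4)$ complete intersection in $\Pro(1,1,1,2,2)$. Comparing weights in degrees 2 and 4 shows that its equations have the form (\ref{reid}). The nodes are fixed by $\sigma^2$ and not by $\sigma$, so they lie on $\ell\cap\{x_1x_3\neq0\}$. After rescaling $x_3$, they are the two points $p,\sigma p\in\ell$ where $x_1^2+x_3^2=0$.

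Conversely, consider the linear space of pairs (\ref{reid}) vanishing at $p$. The base locus of the system of the $q_2$ consists of $p$, $\sigma p$ and three coordinate points. That of the $q_0$ is $\{x_2=x_1^2+x_3^2=y_1y_3=0\}$, which meets a general $\{q_2=0\}$ only at $p$ and $\sigma p$. By Bertini's theorem, the general $\oX$ is smooth away from $p$ and $\sigma p$, and it meets the fixed locus of $\sigma^2$ nowhere else.

Near $p$ the equation $q_2$ eliminates the coordinate along $\ell$. Then $q_0$ becomes an even function of $x_2,y_1,y_3$, in which the coefficients of $x_2^2$ and $y_1y_3$ can be varied freely. So $p$ is a node for general equations, and its image in $X$ has type $\frac14(1,1)$. Deforming $q_0$ and $q_2$ within (\ref{reid}) gives a $\Q$-Gorenstein smoothing.

Finally, $H_1(X,\Z)=\Z/2\Z$, so the multiplicities are $(2,4)$ or $(2,6)$ by \cite[Theorem 2.3 and Remark 2.4]{Ka}. In the second case the reduced fiber of multiplicity 6 would have degree $\frac12$ on $X$, which is impossible.
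\end{proof}

\begin{prop}\label{et}
The surfaces $X$ for which $\oX\to X$ is \'etale form a nonempty irreducible family. Their minimal resolutions have multiple fibers of multiplicities $(4,4)$.
\end{prop}

\begin{proof}
Here $H_1(X,\Z)=\Z/4\Z$. By \cite[Theorem 2.3]{Ka} the multiplicities are $(4,4)$, and the $(-4)$-curve is a 4-section. So the minimal resolution $S$ of $\oX$ is an elliptic surface over $\Pro^1$ with $\chi(\OO_S)=4$ and $K_S=2F$, where $F$ is a fiber. The exceptional divisor $\Gamma$ consists of four disjoint sections, permuted cyclically by $\sigma$, and $\sigma$ acts with order 4 on the base.

Let $H$ be the image of $F$ in $\oX$, and set
$$R=\bigoplus_mH^0(\oX,mH)=\bigoplus_mH^0(S,mF+\lfloor m/4\rfloor\Gamma).$$
We have $H^1(\oX,mH)=0$ for all $m$: for $m\geqslant3$ and $m<0$ by vanishing and duality, and for $0\leqslant m\leqslant2$ because $H^1(S,mF)=0$. So $R$ is Cohen--Macaulay. Choose the linearization so that $R_1$ has a basis $u_0,u_1$ of weights $0,1$. Their common zeros are the four singular points.

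We have $\dim R_m=m+1$ for $0\leqslant m\leqslant3$. For $m\geqslant3$, Riemann--Roch gives $\dim R_m=4+4mk-8k^2-4k$ with $k=\lfloor m/4\rfloor$. Hence $R'=R/(u_0,u_1)$ has dimensions $1,3,4,4,\dots$ in degrees $0,4,8,12,\dots$, and is zero in other degrees. It is Cohen--Macaulay of multiplicity 4 and supported on four points, so it is reduced.

The space $R'_4$ is thus an invariant hyperplane in the space of values at the four points. Its equation is an eigenvector, so it involves all four points. Therefore $R'$ is the coordinate ring of four points in general position in $\Pro^2$, which are the intersection of two conics.

It follows that $\oX$ is an $(8,8)$ complete intersection in $\Pro(1,1,4,4,4)$. Since $R_4$ and $R_8$ are multiples of the regular representation, the new generators $v_1,v_2,v_3$ have weights $1,2,3$, and the equations have weights $0,2$. Such pairs of equations form a linear space. By \cite[Proposition 2.6]{Ka} and its proof, a general pair gives a surface $X$ of the required type. The smoothing is obtained by adding a multiple of $v_2$ to the quadratic relation among $u_0^2,u_0u_1,u_1^2$.
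\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-d}]
The locus where the singularity persists is locally the zero set of one smoothing parameter, so it has pure codimension 1. By Propositions \ref{ram} and \ref{et} it is the disjoint union of two irreducible families.
\end{proof}

\section{Exceptional Vector Bundles}

In this section $Y$ is any Godeaux surface with $K$ ample. Degree and stability are taken with respect to $K$.

For a sheaf $E$ of rank 2 put $\Delta(E)=4c_2-c_1^2$, so that $\chi(E,E)=4-\Delta(E)$. A {\it Higgs field} on a bundle $E$ is a map $\varphi:E\to E(K)$. Its trace vanishes because $p_g=0$, and its determinant lies in $H^0(2K)\simeq\C^2$. By Serre duality, a stable bundle with $\Delta=3$ is exceptional if and only if it has no nonzero Higgs field.

\begin{lem}\label{nilp}
If a stable bundle $E$ of rank 2 has a Higgs field $\varphi\neq0$ with $\det\varphi=0$, then $c_1(E)-K\in2\Pic Y$.
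\end{lem}

\begin{proof}
The kernel of $\varphi$ is a line bundle $L$. Since $\varphi$ is nilpotent, it induces a nonzero map $E/L\to L(K)$. So $K+2L-c_1(E)$ is effective. By stability its degree is at most 0, hence it is trivial.
\end{proof}

Let $\Lambda$ be of the second kind. After a twist we may assume that
\begin{equation}\label{norm}
\Lambda\equiv3K+v,\qquad v\in K^\perp,\quad v^2=-4.
\end{equation}
Then $\Lambda^2=5$, and $E\in M(\Lambda)$ has $c_2(E)=2$ and $\chi(E)=1$. Stability gives $H^2(E)=\Hom(E,K)^*=0$.

A semistable torsion free sheaf with these invariants is stable, because its degree is odd. It is locally free, since otherwise its double dual would violate Bogomolov's inequality $\Delta\geqslant0$. So $M(\Lambda)$ is projective.

If $C$ is a curve of degree 1, then $\Lambda-2C\equiv K+v'$ with $v'\in v+2K^\perp$. Thus $(\Lambda-2C)^2\leqslant-3$, that is,
\begin{equation}\label{two}
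C\cdot(\Lambda-C)\geqslant2.
\end{equation}

\begin{defin}
A curve $C$ of degree 1 is {\it special} if equality holds in (\ref{two}).
\end{defin}

\begin{lem}\label{spec}
If $C$ is special, then $H^1(C-\Lambda)=0$.
\end{lem}

\begin{proof}
Let $G$ be a nonsplit extension of $\OO(\Lambda-C)$ by $\OO$. It has degree 2 and no invertible subsheaf of degree $\geqslant2$, so it is semistable. Also $\Delta(G)=-(\Lambda-C)^2=C^2-1$. Bogomolov's inequality and the Hodge index theorem give $C\equiv K$ and $\Delta(G)=0$, so $c_1(G)\equiv2K+v$.

An invertible subsheaf $L$ of degree 1 would give $\Delta(G)\geqslant-(2L-c_1(G))^2>0$. Hence $G$ is stable. From $\chi(G,G)=4$ we get at least three independent Higgs fields. As $h^0(2K)=2$, some nonzero Higgs field has determinant zero. This contradicts Lemma \ref{nilp}.
\end{proof}

The next proof follows the method of Reider \cite{Reider}. By a {\it double point} of a morphism we mean a subscheme of length 2 that it contracts to a point.

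\begin{thm}\label{class}
With $\Lambda$ as in {\rm(\ref{norm})}, the system $|K+\Lambda|$ defines a morphism $\psi:Y\to\Pro^4$. The bundles in $M(\Lambda)$ are exactly the following:
\begin{enumerate}
\item[(a)] the unique nonsplit extension $0\to\OO\to E\to\II_Z(\Lambda)\to0$, where $Z$ is a double point of $\psi$ that is not contained in a special curve;
\item[(b)] the nonsplit extensions $0\to\OO(C)\to E\to\OO(\Lambda-C)\to0$, where $C$ is a special curve.
\end{enumerate}
A bundle of type {\rm(a)} is exceptional if $H^0(\II_Z^2(K+\Lambda))=0$.
\end{thm}

\begin{proof}
Let $G$ be a locally free nonsplit extension of $\II_Z(\Lambda)$ by $\OO$, where $Z$ has length at most 2. Suppose that $G$ is not stable. A saturated invertible subsheaf of degree $\geqslant2$ has the form $\OO(\Lambda-C)$, where $C$ is effective and contains $Z$. Here $C\neq0$ because the extension does not split, so $C$ has degree 1. Then $c_2(G)\geqslant C\cdot(\Lambda-C)\geqslant2$. Thus $Z$ has length 2 and $C$ is special.

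If $Z$ has length at most 1, then $\Delta(G)<0$ and $G$ is not stable. So no such $G$ exists. By the Serre construction \cite[Theorem 5.1.1]{HL}, $H^1(-\Lambda)=0$ and $|K+\Lambda|$ has no base points. Riemann--Roch gives $h^0(K+\Lambda)=5$.

For $Z$ of length 2, the group $\Ext^1(\II_Z(\Lambda),\OO)$ is dual to the cokernel of the restriction $H^0(K+\Lambda)\to H^0(\OO_Z(K+\Lambda))$. It is nonzero exactly when $Z$ is a double point. In that case it is one-dimensional, and the extension is locally free by the Cayley--Bacharach criterion. We have seen that it is stable if $Z$ lies on no special curve. If $Z$ lies on a special curve $C$, then $\OO(\Lambda-C)\to\II_Z(\Lambda)$ lifts to the extension by Lemma \ref{spec}, and destabilizes it. A bundle of type (b) is stable, since an invertible subsheaf of degree $\geqslant2$ would split it.

Conversely, every $E\in M(\Lambda)$ has a section $e\neq0$, because $\chi(E)=1$ and $H^2(E)=0$. If $e$ has isolated zeros, then $E$ has type (a). Otherwise, by stability, $e$ vanishes on a curve $C$ of degree 1. Then (\ref{two}) and $c_2(E)=2$ show that $E$ has type (b).

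Finally, let $E$ have type (a), with section $e$, and let $\varphi$ be a Higgs field. Then $e\wedge\varphi(e)\in H^0(\II_Z^2(K+\Lambda))$. If this vanishes, then $\varphi(e)=xe$ with $x\in H^0(K)=0$. So $\det\varphi=0$, and $\varphi=0$ by Lemma \ref{nilp}.
\end{proof}

To count these bundles we use Mochizuki's transition formula for Bradlow pairs \cite[Chapter 7]{Mo}, displayed in \S1.2.1 of the arXiv version. It makes no assumption on $p_g$.

Consider pairs consisting of a torsion free sheaf $E$ with the above invariants and a nonzero section up to scalar. When the stability parameter is large, there are no stable pairs. When it is small, a pair is stable if and only if $E$ is stable. Since $H^2(E)=0$ and $\chi(E)=1$, the virtual class of the space of pairs then pushes forward to $[M(\Lambda)]^{\vir}$. Summed over all walls, the transition formula reads
\begin{equation}\label{moch}
\deg[M(\Lambda)]^{\vir}=-\sum_{D,n_1,n_2}\ \int_{[S(D,n_1)]^{\vir}\times Y^{[n_2]}}\Res_{z=0}\frac1{e(N)}.
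\end{equation}
The notation is as follows.
\begin{itemize}
\item The sum is over $D\in\Pic Y$ with $2\deg D<\deg\Lambda$, and over $n_1,n_2\geqslant0$ with $n_1+n_2=2-D\cdot(\Lambda-D)$.
\item $S(D,n_1)$ parametrizes sheaves $E_1=\II_{Z_1}(D)$, with $Z_1$ of length $n_1$, together with a nonzero section. For $n_1=0$ it is $|D|$, with virtual dimension $D\cdot(D-K)/2$.
\item $Y^{[n_2]}$ parametrizes the sheaves $E_2=\II_{Z_2}(\Lambda-D)$.
\item $\mathfrak z$ is a character of $\C^*$ with first Chern class $z$, and $e(N)$ is the equivariant Euler class of
$$N=-R\Hom(E_1,E_2)\,\mathfrak z-R\Hom(E_2,E_1)\,\mathfrak z^{-1}+R\Gamma(E_2)\,\mathfrak z.$$
\end{itemize}
Mochizuki integrates over a $\mu_2$-gerbe on $M(\Lambda)$ and takes the residue in the variable $z/2$. The two factors of $\frac12$ cancel.

\begin{proof}[Proof of Theorem \ref{intro-v}]
It remains to evaluate (\ref{moch}). Only effective $D$ of degree 0 or 1 contribute.

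Let $D=0$. Then $n_1=0$ and $n_2=2$, and the first and third terms of $N$ cancel. Put $H=K+\Lambda$, and let $H^{[2]}$ be the tautological bundle on $Y^{[2]}$. By Serre duality $R\Hom(E_2,\OO)=\C^5-(H^{[2]})^\vee$ in K-theory. So
$$\frac1{e(N)}=\frac{-z^5}{z^2+c_1(H^{[2]})z+c_2(H^{[2]})},$$
and the contribution to (\ref{moch}) is the Segre number $\int s_4(H^{[2]})$. We have $H^2=12$, $H\cdot K=4$ and $c_2(Y)=11$. The classical double point formula (see \cite{Le}) gives
$$\int s_4(H^{[2]})=\tfrac12\big((H^2)^2-10H^2-5H\cdot K-K^2+c_2(Y)\big)=7.$$

Let $D$ have degree 1. Then $n_1=n_2=0$ by (\ref{two}). The virtual dimension $(D^2-1)/2$ is negative unless $D=K+\tau$ with $\tau\in\Tors Y$. The system $|K|$ is empty, and for $\tau\neq0$ the system $|K+\tau|$ is a reduced point \cite{Reid}. For such $D$ we have
$$\chi(E_1,E_2)=\chi(K+v)=-1,\qquad\chi(E_2,E_1)=\chi(-K-v)=0,$$
and $\chi(E_2)=\chi(2K+v)=0$. So $e(N)=z$, and each of these $t-1$ classes contributes $-1$. The total is $8-t$.

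If $M(\Lambda)$ is finite, then it has the expected dimension, and its virtual class is its fundamental class.
\end{proof}

\section{General Godeaux Surfaces}

We now prove Theorem \ref{intro-e}. The use of the spectral double cover of a Higgs field to prove smoothness of moduli goes back to Donaldson \cite{Do}. We combine it with a variational argument in the spirit of the infinitesimal Noether--Lefschetz theorem \cite{CGGH}.

Let $t=4$ or $5$, and let $T$ be the open set of those equations in Section 2 for which $\oY$ is smooth and $\sigma$ acts freely. Write $\Pro$ for the ambient space, $N$ for the normal bundle of $\oY$, and $C_i\subset Y$ for the curve $\{x_i=0\}$. We need three lemmas about this family.

\begin{lem}\label{KS}
The Kodaira--Spencer map is surjective at every point of $T$, and $h^1(T_Y)$ is constant on $T$.
\end{lem}

\begin{proof}
Let $a_i$ be the degrees of the coordinates. We have $H^1(\OO_{\oY}(k))=0$ for all $k$. By the Euler sequence, $H^1(T_\Pro|_{\oY})$ is dual to the cokernel of $\bigoplus H^0(\OO_{\oY}(1-a_i))\to H^0(\OO_{\oY}(1))$, which is zero. So the sequence
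$$0\to H^0(T_\Pro|_{\oY})\to H^0(N)\to H^1(T_{\oY})\to0$$
is exact. Taking invariants gives both statements.
\end{proof}

\begin{lem}\label{star}
Let $Y$ be general in $T$, and let $P\in H^0(4K)$. If multiplication by $P$ is the zero map $H^1(T_Y)\to H^1(T_Y(4K))$, then $P=0$.
\end{lem}

\begin{proof}
The wedge product $H^1(T_Y(2K))\times H^1(T_Y)\to H^2(K)$ is a perfect pairing. For $\alpha\in H^1(T_Y(-2K))$ and $u\in H^1(T_Y)$ we have $P\alpha\wedge u=\alpha\wedge Pu=0$. Hence $P\alpha=0$ in $H^1(T_Y(2K))$.

We apply this to the coboundaries $\alpha_g$ of the invariant sections $g$ of $N(-2)$. The spaces $H^0(4K)$ and $H^1(T_Y(2K))$ have constant dimension on $T$. So it suffices to find one surface on which the vanishing of all the $P\alpha_g$ forces $P=0$. By the Euler sequence, $P\alpha_g=0$ means the following: in the coordinate ring $A$ of $\oY$, the element $Pg$ is obtained by applying a derivation $\delta$ of degree 2 and weight 0 to the equations.

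\smallskip
{\it The case $t=5$.} Take the Fermat quintic. Then $Pg\in(x_1^4,\dots,x_4^4)$ for every invariant cubic $g$. Up to the symmetry $x_i\mapsto x_{2i}$, the invariant quartic monomials are $x_1x_2x_3x_4$, $x_2^2x_3^2$ and $x_1^3x_2$. Multiply them by $x_1^2x_3$, $x_1^2x_3$ and $x_3^2x_4$ respectively. None of the products lies in this monomial ideal, so every coefficient of $P$ vanishes.

\smallskip
{\it The case $t=4$.} Put $a=x_1^4+x_3^4$, $b=x_1^3x_3+x_1x_3^3$ and $q=a+y_1y_3$, and take
$$q_0=x_2^4+q,\qquad q_2=b+y_1^2+y_3^2.$$
The binary forms $ab$ and $(b+2a)(b-2a)$ have simple roots. The equations can be written as $(y_1\pm y_3)^2=-b\mp2(a+x_2^4)$. So $\oY$ is a bidouble plane branched along two smooth transverse quartics, and is smooth. It misses the fixed locus of $\sigma^2$.

The ring $A$ is free over $A'=\C[x_1,x_3,y_1,y_3]/(q_2)$, with basis $1,x_2,x_2^2,x_2^3$. Write $P=P_0+x_2P_1+x_2^2P_2$, where $P_0\in A'$, $P_1=\beta x_1y_1+\beta'x_3y_3$ and $P_2=\gamma x_1x_3$. After subtracting a multiple of the Euler derivation we may assume that $\delta x_2\in A'$. On the other four variables write $\delta=\sum_{j=0}^3x_2^j\delta_j$, where $\delta_j$ has degree $2-j$ and weight $2j$. For $j\leqslant2$, the coefficient of $x_2^j$ in $(\delta q_0,\delta q_2)$ is $(\delta_jq,\delta_jq_2)$. Note that $\delta_2$ rescales each variable.

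First take $g=(x_2^2,0)$. Then $\delta_2q=P_0$ and $\delta_2q_2=0$ in $A'$. The second equation makes $\delta_2$ a multiple of the Euler derivation. So $P_0=\epsilon q$ for some $\epsilon\in\C$.

Now take $g=(0,x_1^2)$. For the corresponding $\delta$ we have $\delta_jq=0$ and $\delta_jq_2=x_1^2P_j$ in $A'$, for $j=0,1,2$.

For $j=2$, the first equation makes $\delta_2$ a multiple of $y_1\partial_{y_1}-y_3\partial_{y_3}$. The second then gives $\gamma=0$.

For $j=1$, the weights force $\delta_1x_1=cy_3$ and $\delta_1x_3=c'y_1$, and the $\delta_1y_i$ are cubics in $x_1,x_3$. No multiple of $q_2$ has degree 5 and even weight. The first equation gives $\delta_1y_1=-4cx_1^3$ and $\delta_1y_3=-4c'x_3^3$. The second becomes
$$\big(c'(x_1^3+3x_1x_3^2)-8cx_1^3\big)y_1+\big(c(3x_1^2x_3+x_3^3)-8c'x_3^3\big)y_3=\beta x_1^3y_1+\beta'x_1^2x_3y_3.$$
Hence $c=c'=0$ and $P_1=0$.

For $j=0$, the $\delta_0x_i$ are cubics in $x_1,x_3$, and the $\delta_0y_i$ are linear in $y_1,y_3$. As polynomials,
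$$\delta_0q=hq_2,\qquad\delta_0q_2=\epsilon x_1^2q+h'q_2,$$
where $h,h'$ are quadrics in $x_1,x_3$. The terms involving $y$ in the first equation give $\delta_0y_1=my_1+hy_3$ and $\delta_0y_3=hy_1-my_3$ for some quadric $m$. Those in the second give $m=h'=0$ and $4h=\epsilon x_1^2$. The remaining terms say that $\delta_0a=hb$ and $\delta_0b=4ha$, or
$$\delta_0(b\pm2a)=\pm2h(b\pm2a).$$
So, on the $(x_1,x_3)$-plane, $\delta_0$ is tangent to eight distinct lines. The quartic $x_1\delta_0x_3-x_3\delta_0x_1$ therefore vanishes, and $\delta_0=k(x_1\partial_{x_1}+x_3\partial_{x_3})$ on this plane for some quadric $k$. Then $4k=2h=-2h$. Thus $\epsilon=0$ and $P=0$.
\end{proof}

\begin{lem}\label{bican}
Let $Y$ be general in $T$. The curves $C_i$ are smooth. Every $B\in|2K|$ is smooth or has a single node as its only singularity, except for $B=2C_2$ when $t=4$.
\end{lem}

\begin{proof}
The linear systems of equations have no base points where $\sigma$ acts freely, so the $C_i$ are smooth by Bertini's theorem. Since $C_i\cdot C_j=1$, any two of them meet transversely at one point. No three meet, because the action is free.

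The pencil $|2K|$ is $\langle x_1x_4,x_2x_3\rangle$ for $t=5$, and $\langle x_1x_3,x_2^2\rangle$ for $t=4$. So the lemma holds for the two generators, and all other members are smooth at the base points. It suffices to prove the following for each fixed quadric $s$ in the pencil, other than the generators: away from the base points, the statement for $\{s=0\}$ fails only in codimension $\geqslant2$ in $T$.

We use a standard consequence of biduality \cite{Katz}. If a linear system on a smooth variety separates points and tangent vectors, then outside codimension 2 its members have at most one singular point, which is an ordinary double point.

For $t=5$, apply this to the quotient of the smooth quadric $\{s=0\}$ with the four fixed points removed. The invariant quintics $\prod_k\sigma^k(l)$, with $l$ linear, separate points and tangent vectors there.

For $t=4$, the quotient of $\{s=0,\ x_1x_2x_3\neq0\}\subset\Pro$ is $\C^*\times\C^2$, with coordinates
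$$\xi=x_1^4/x_2^4,\qquad\eta_1=x_1y_1/x_2^3,\qquad\eta_3=x_3y_3/x_2^3.$$
The equation $q_2=0$ becomes $\xi g(\eta_3)+h(\eta_1)=0$, where $g$ and $h$ are arbitrary quadratic polynomials. This surface is smooth unless both discriminants vanish, which happens in codimension 2. The functions $q_0/x_2^4$ include $1,\xi,\eta_1,\eta_3$, so they embed it.
\end{proof}

Let $\varphi$ be a Higgs field on a rank 2 bundle $E$, with $s=-\det\varphi\neq0$. Put $B=\{s=0\}$, and let $Z^\circ\to Y\setminus B$ be the \'etale double cover $w^2=s$. On $Z^\circ$ the bundle $E$ splits as $L_+\oplus L_-$, where $\varphi$ acts on $L_\pm$ by $\pm w$. The next proposition is the main step.

\begin{prop}\label{flat}
Let $\YY\to U$ be a family of Godeaux surfaces over a polydisc, with everywhere surjective Kodaira--Spencer map. Let $Y$ be a fiber that satisfies the conclusion of Lemma \ref{star}. If a pair $(E,\varphi)$ on $Y$ with $\det\varphi\neq0$ extends to $\YY$, then $c_1(L_+)=c_1(L_-)$ in $H^2(Z^\circ,\C)$.
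\end{prop}

\begin{proof}
Put $\omega=\omega_{\YY/U}$. We first show that $H^1(\YY,\Omega^1_\YY\otimes\omega)=0$. On a fiber $Y_u$ there is an exact sequence
$$0\to T_u^*U\otimes K\to\Omega^1_\YY|_{Y_u}\otimes K\to\Omega^1_{Y_u}\otimes K\to0.$$
Here $H^1(K)=0$. The coboundary $H^1(\Omega^1_{Y_u}\otimes K)\to T_u^*U\otimes H^2(K)$ is the transpose of the Kodaira--Spencer map, so it is injective. Thus $H^1$ of the middle term vanishes on every fiber. The claim follows, since $U$ is Stein.

Let $\EE$ be the extension of $E$. We keep the notation $\varphi,s,w,L_\pm$ on $\YY$ and on the double cover $\mathcal Z^\circ$ of $\{s\neq0\}$. Choose local trivializations of $\EE$, and let $\nabla_i$ be the corresponding trivial connections. By the claim there are local sections $\theta_i$ of $\Omega^1_\YY\otimes\omega$ with
$$\tr\big(\varphi(\nabla_i-\nabla_j)\big)=\theta_i-\theta_j.$$

On $\mathcal Z^\circ$ put $J=\varphi/w$, so that $p_\pm=(1\pm J)/2$ are the projections onto $L_\pm$. The connections $p_\pm\nabla_i$ induce a connection $D_i$ on $L_+\otimes L_-^{-1}$, and
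$$D_i-D_j=\tr\big(J(\nabla_i-\nabla_j)\big)=(\theta_i-\theta_j)/w.$$
So $D=D_i-\theta_i/w$ is a global holomorphic connection. Let $\Theta$ be its curvature.

The curvature of $p_\pm\nabla_i$ is $\tr(p_\pm\,dp_\pm\wedge dp_\pm)=\pm\frac18\tr(J\,dJ\wedge dJ)$. Trivialize $\omega$ locally. Using $\varphi^2=s$ and $\tr d\varphi=0$, we find
\begin{equation}\label{Pi}
w^3\Theta=\tfrac14\tr(\varphi\,d\varphi\wedge d\varphi)-s\,d\theta_i+\tfrac12\,ds\wedge\theta_i.
\end{equation}
The left side is a globally defined 2-form with values in $\omega^3$. The right side is defined on $\YY$ and is holomorphic along $\{s=0\}$. So (\ref{Pi}) defines a section $\Pi\in H^0(\YY,\Omega^2_\YY\otimes\omega^3)$. Let $P\in H^0(Y,\Omega^2_Y(3K))=H^0(4K)$ be its restriction to $Y$.

Take a tangent vector $u$ to $U$, and local lifts $u_i\in T_\YY|_Y$. The cocycle $u_i-u_j$ represents the Kodaira--Spencer class $\kappa(u)$. Contracting $\Pi$ with $u_i$ and restricting to $Y$ gives local sections $\gamma_i$ of $\Omega^1_Y(3K)\simeq T_Y(4K)$, and
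$$\gamma_i-\gamma_j=P\cdot(u_i-u_j).$$
Thus $P\cdot\kappa(u)=0$ for all $u$, and $P=0$ by our assumption on $Y$. Hence $D$ restricts to a flat connection on $Z^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-e}(a)]
The relative moduli space of stable bundles with $c_1\cdot K=3$, $c_1^2=5$ and $c_2=2$ is projective over $T$. The locus of bundles with a nonzero Higgs field is closed in it. By Theorem \ref{intro-v}, it suffices to show that this locus does not dominate $T$.

Suppose that it does. By generic smoothness and base change, there is a family of such pairs $(E,\varphi)$ over some polydisc $U\subset T$. Choose a fiber $Y$ that satisfies Lemmas \ref{star} and \ref{bican}. By Lemma \ref{nilp} we have $\det\varphi\neq0$, and by Lemma \ref{KS} we may apply Proposition \ref{flat}. There are two cases.

\smallskip
{\it Case 1: $B$ has at most one node.} Let $\rho:\wZ\to Y$ be the minimal resolution of the double cover $w^2=s$, and let $\iota$ be its involution. Extend $L_\pm$ to saturated subsheaves of $\rho^*E$. They are exchanged by $\iota$. By Proposition \ref{flat}, the class $L_+-L_-$ is a linear combination of components of $\rho^{-1}(B)$ in $H^2(\wZ,\C)$. Each of these components is $\iota$-invariant. So the class is both invariant and anti-invariant, and $L_+\equiv L_-$.

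The field $\varphi$ can vanish only at the node of $B$. If it does, its entries generate the maximal ideal there, because $s$ has nondegenerate Hessian. In that case let $\Gamma$ be the $(-2)$-curve over the node, and otherwise let $\Gamma=0$. Divide $\rho^*\varphi$ and $w$ by the equation of $\Gamma$ to get $\varphi'$ and $w'$.

Now $\varphi'$ is trace free and nowhere zero. So it is locally conjugate to $\left(\begin{smallmatrix}0&w'^2\\1&0\end{smallmatrix}\right)$, whose eigenvectors are $(\pm w',1)$. Hence the $L_\pm$ are subbundles, and $\rho^*\Lambda-L_+-L_-=\operatorname{div}w'\equiv\rho^*K-\Gamma$. We obtain
$$6=\Delta(\rho^*E)=-(\rho^*\Lambda-2L_+)^2=-(\rho^*K-\Gamma)^2=-2-\Gamma^2\leqslant0,$$
a contradiction.

\smallskip
{\it Case 2: $t=4$ and $B=2C_2$.} Let $\pi:\oY\to Y$ be the universal cover. After rescaling, $\pi^*\varphi$ has eigenvalues $\pm x_2$. Its saturated eigensheaves $L_\pm\subset\pi^*E$ are exchanged by $\sigma$. The curve $\overline C=\pi^{-1}(C_2)$ is smooth and ample, hence irreducible. Proposition \ref{flat} gives $L_+\equiv L_-$ as before.

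Since $\oY$ is simply connected, $L_+\simeq L_-=\sigma^*L_+$. The group is cyclic, so $L_+\simeq\pi^*L$ for a line bundle $L$ on $Y$. The map $L_+\oplus L_-\to\pi^*E$ is an isomorphism away from $\overline C$. Thus $\Lambda\equiv2L+kK$ for some integer $k$, and $\Lambda$ is not of the second kind. This is again a contradiction.
\end{proof}

For part (b) we use a genus 2 fibration in place of explicit equations. For a bundle $E$ on $Y$, let $o_E:H^1(T_Y)\to\Ext^2(E,E)$ be the obstruction to extending $E$ over a first order deformation of $Y$. Line bundles always extend, so twisting $E$ does not change $o_E$.

\begin{lem}\label{g2}
Let $Y$ be a Godeaux surface with $K$ ample, and let $f:Y\to\Pro^1$ be a genus 2 fibration with fiber $F$. For $0\neq e\in H^1(K-F)\simeq\C^2$, the extension
$$0\to\OO(K)\to E_e\to\OO(F)\to0$$
lies in $M(K+F)$, and $o_{E_e}$ is surjective.
\end{lem}

\begin{proof}
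We have $h^0(F)=h^1(F)=2$. The class $K+F$ satisfies (\ref{norm}), and $c_2(E_e)=2$. An invertible subsheaf of degree $\geqslant2$ would split $E_e$, so $E_e$ is stable.

The fibers have degree 2, and curves of degree 1 have odd square, so the fibers are reduced. Hence $df$ gives an exact sequence
$$0\to\omega_f^{-1}\to T_Y\to\II\otimes f^*T_{\Pro^1}\to0,$$
where $\II$ is the ideal of a finite scheme. The hyperelliptic involution acts trivially on the quadratic differentials of a genus 2 curve, and therefore on $H^2(\omega_f^{-1})$. It acts by $-1$ on $H^1(f^*T_{\Pro^1})=H^0(R^1f_*\OO_Y\otimes T_{\Pro^1})\simeq\C^4$. Taking anti-invariant parts, we see that $H^1(T_Y)\to H^1(f^*T_{\Pro^1})$ is surjective.

Let $c:H^1(T_Y)\to\Hom(H^0(F),H^1(F))$ be the obstruction to extending the sections of $F$. If $c(u)=0$, then $f$ extends, and $u$ maps to zero in $H^1(f^*T_{\Pro^1})$. So $\ker c$ has codimension at least 4, and $c$ is surjective.

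By Serre duality, the obstruction to extending the class $e$ is $\pm c(u)^*e\in H^2(K-F)$. As $u$ varies, this takes every value. Its image in $\Ext^2(E_e,E_e)$ is $o_{E_e}(u)$. Finally, $H^2(K-F)\to\Ext^2(E_e,E_e)$ is surjective, because $H^2(\OO)=0$ and $H^2(F-K)=H^0(2K-F)^*=0$.
\end{proof}

\begin{prop}\label{CG}
In the situation of Lemma \ref{g2}, assume that $t=1$ and that the base locus of $|2K|$ consists of four distinct points. Then $o_E$ is surjective for every $E\in M(K+F)$.
\end{prop}

\begin{proof}
Put $\Lambda=K+F$. We go through the cases of Theorem \ref{class}.

Suppose that $E$ has type (a) and that $Z$ lies in a fiber. The resulting map $\OO(K)\to\II_Z(\Lambda)$ lifts to $E$, since $H^1(-K)=0$. The lift has isolated zeros by stability, and has no zeros because $c_2(E(-K))=0$. So $E\simeq E_e$ for some $e$.

Suppose that $E$ has type (a) and that $Z$ is not in a fiber. Then $H^0(F)$ maps onto $\OO_Z$, so the image of $H^0(2K+F)$ in $\OO_Z$ contains the ideal $s\OO_Z$ for every $s\in H^0(2K)$. This image is a line spanned by a unit, hence $s|_Z=0$. Thus $Z$ consists of two base points of $|2K|$ on different fibers.

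Since $H^0(2K-F)=0$, the space $H^0(F)\otimes H^0(2K)$ injects into $H^0(\II_Z(2K+F))$, and both have dimension 4. Let $s_0,s_1$ be a basis of $H^0(2K)$. These are local coordinates at each base point. So if $a_0s_0+a_1s_1$, with $a_i\in H^0(F)$, is singular at both points of $Z$, then $a_0=a_1=0$. By Theorem \ref{class}, $E$ is exceptional.

Suppose that $E$ has type (b). Since $t=1$, every curve of degree 1 has negative odd square. The special curve $C$ satisfies $C\cdot F=1+C^2$, so $C^2=-1$ and $C$ lies in a fiber. Put $F'=K+\Lambda-2C$. Then $K\cdot F'=2$ and $F'^2=0$, and the extension group $H^1(2C-\Lambda)$ has dimension $h^1(F')=h^0(F')$.

If $h^0(F')\geqslant2$, then $|F'|$ has no fixed part, because curves of degree 1 do not move. So it defines a genus 2 fibration, and Lemma \ref{g2} applies to $E(K-C)$.

If $h^0(F')=1$, then $E$ is the only nonsplit extension of $\OO(\Lambda-C)$ by $\OO(C)$. Since $h^1(K-C)=1$, there is some $e\neq0$ in the kernel of $H^1(K-F)\to H^1(K-C)$. The inclusion $\OO(C)\to\OO(F)$ then lifts to $E_e$. The lift has no zeros, by stability and $c_2(E_e(-C))=0$. Hence $E\simeq E_e$.
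\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-e}(b)]
The Craighero--Gattazzo surface $Y_0$ has $t=1$, ample canonical class and a genus 2 fibration \cite{DW}. Its bicanonical pencil has four distinct base points \cite{DW,CP}. Its Kuranishi space is smooth of dimension 8 \cite{CP}; see also \cite{RTU}.

Choose an algebraic family over a smooth connected base $T$, versal at $Y_0$, on which $\Lambda=K+F$ extends. Let $\mathcal M\to T$ be the relative moduli space, which is projective over $T$. Near a point $E$ over $Y_0$, the space $\mathcal M$ is cut out in $T\times\Ext^1(E,E)$ by a map to $\Ext^2(E,E)$, whose differential along $T$ is given by $o_E$. The two Ext groups have the same dimension. By Proposition \ref{CG}, $\mathcal M$ is smooth of dimension $\dim T$ along the fiber over $Y_0$.

By properness, the same holds everywhere after shrinking $T$. The general fiber of $\mathcal M\to T$ is then finite and reduced. By Theorem \ref{intro-v} it has 7 points.
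\end{proof}

\section{Correspondence}

We now compare the bundles with the degenerations.

\begin{proof}[Proof of Theorem \ref{intro-c}]
Let $t=5$. There are 135 classes of the second kind in $\Pic Y/2\Pic Y$, and no nontrivial twist preserves the determinant. So Theorem \ref{intro-e} gives $135\cdot3=405$ bundles up to twisting. There are no stable exceptional bundles of the first kind, and no $\frac14(1,1)$ degenerations with $K_X$ ample \cite[Theorems 1.2 and 1.3]{Ka}.

Let $t=4$. There are 270 classes of the second kind in $\Pic Y/2\Pic Y$. The only nontrivial twist that preserves the determinant is by the element $\tau$ of order 2. If $E\simeq E(\tau)$, then $x_2\in H^0(K+\tau)$ gives a nonzero Higgs field. So $\tau$ acts freely on each set of four exceptional bundles, and we get $270\cdot2=540$.

Of the two components in Theorem \ref{intro-d}, only the first satisfies Hacking's hypothesis $H_1(Y,\Z)\simeq H_1(X,\Z)$. It gives bundles of the first kind \cite[Theorem 4.1 and Proposition 4.3]{Ka}. The equivalence relation preserves the kind, because monodromy fixes $K$.
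\end{proof}

We close with an example of the failure of surjectivity that uses neither (\ref{moch}) nor Section 4.

\begin{prop}
Let $Y$ be the quotient of the Fermat quintic. Let $R\subset Y$ be the image of the line $\{x_1+x_2=x_3+x_4=0\}$, and let $0\neq\tau\in\Tors Y$. Let $E$ be the kernel of a map $\OO\oplus\OO(\tau)\to\OO_R$ that is nonzero on both summands. Then $E$ is a stable exceptional bundle of the second kind.
\end{prop}

\begin{proof}
The five translates of the line are disjoint. So $R\simeq\Pro^1$, $K\cdot R=1$ and $R^2=-3$. We have $c_1(E)=\tau-R$ and $c_2(E)=0$. Thus $\Delta(E)=3$, and $E$ is of the second kind. An invertible subsheaf of $V=\OO\oplus\OO(\tau)$ of degree $\geqslant0$ is one of the two summands. Neither lies in $E$, so $E$ is stable.

Since $V(-R)\subset E\subset V$, a Higgs field on $E$ extends to a map $V\to V(K+R)$. This map takes values in $V(K)$, because $(K+R)\cdot R<0$. So its diagonal entries vanish, and its other two entries are $\alpha x_i$ and $\beta x_{5-i}$ for some $i$ and some $\alpha,\beta\in\C$.

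The map must preserve the kernel of $V|_R\to\OO_R$. For a suitable trivialization of $\tau|_R$, this says that $\alpha x_i=\beta x_{5-i}$ on $R$. But $x_i$ and $x_{5-i}$ are linearly independent on the line. Hence the Higgs field vanishes, and $E$ is exceptional.
\end{proof}

\end{document}
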